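\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\esix{E$_{\rm 6}$}
\def\tn{\tilde{n}}
\def\ztwo{$\mathbb{Z}_2$}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\bigskip}
\newcommand{\subsect}[1]{\bigskip\leftline{\bf #1}\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\centerline{\bf BOUNDING THE LIGHTEST EXOTIC FERMIONS OF \esix}
\bigskip

\begin{quote}
The \esix~model of Joglekar and Rosner unifies the gauge couplings without
supersymmetry and leaves a $Z_N$ boson and three families of vector-like
fermions near the TeV scale. Their perturbativity limit on the fermion masses
amounts to $4.3\,M(Z_N)$. We obtain much stronger limits on the lightest family
from the fact that the model has only two Yukawa matrices. The observed quark
masses and mixings force every combination of these matrices to be
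hierarchical, whatever the unknown phases. With the extra Yukawa couplings
neglected in the running, as in the original analysis, the lightest exotic
quark lies below $0.24\,M(Z_N)$ for any scalar mixing and for couplings up to 3
at the unification scale. With all Yukawa couplings included, and at most 1 at
that scale, the limit is $0.35\,M(Z_N)$ if the singlet belongs to the 27-plet
and the up-type Higgs doublet mainly does so, and $0.95\,M(Z_N)$ for any mixing.
\end{quote}
\leftline{PACS categories: 12.10.Dm, 12.10.Kt, 12.15.Ff, 14.70.Pw}
\end{titlepage}

\sect{I. INTRODUCTION}

In the grand unified group \esix~\cite{GRS}, a family of left-handed fermions
fills a 27-plet, whose SO(10) content is
\beq
27 = 16 + 10 + 1~.
\eeq
The 16-plet holds the standard model (SM) fermions and an antineutrino $N^c$.
The 10-plet holds a vector-like quark $D$ of charge $-1/3$ and a vector-like
lepton doublet $L$. If the subgroup U(1)$_N$ that leaves $N^c$ neutral survives
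to low energies, $D$ and $L$ stay massless until it breaks. Their masses are
then tied to that of its gauge boson, $Z_N$.

Joglekar and Rosner (JR) \cite{JR} built a non-supersymmetric model of this
kind, with scalars in $27+78+351'$. A few light members of the $351'$ make the
gauge couplings meet at $M_G=8\times10^{15}$ GeV. The exotic fermions get their
masses from the vacuum expectation value (VEV) $v_n$ of a singlet $\tn$. By
forbidding Landau poles below the unification scale, JR found $m\le1.3\,v_n$,
which with their gauge coupling means $m\le4.3\,M(Z_N)$. This is a fixed-point
bound \cite{PRH}, of a type also known for supersymmetric \esix~\cite{BBP}. It
treats the exotic Yukawa couplings as free parameters.

It is well known that \esix~relates those couplings to the ones of the ordinary
fermions; see, e.g., Refs.\ \cite{ST,BBS}. King, Moretti and Nevzorov
\cite{KMN} noted that hierarchical couplings would put some exotic fermions far
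below the $Z'$. References \cite{HLS,KLS} estimated the exotic masses of the
third family from Yukawa unification, and Ref.\ \cite{HLS} remarked that the
other two families may be much lighter. The closest work to ours is that of
Schwichtenberg \cite{Sch}. He used a $27+351'$ Yukawa sector with the same
discrete symmetry as here, and estimated superheavy exotic masses from one
best-fit point of an SO(10) model.

These estimates do not give an upper bound. A combination of two hierarchical
matrices can be far less hierarchical than either, because the large entries
can cancel. Such a cancellation can raise the ratio of lightest to heaviest
mass from $m_u/m_t\sim10^{-5}$ to a few percent. Here we bound the effect of
every such cancellation, using only quark mass ratios and the moduli of
Cabibbo-Kobayashi-Maskawa (CKM) elements. We also bound its renormalization by
all the Yukawa couplings of the model. We know of no earlier bound of this kind.

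Section II fixes the model and the approximations. The hierarchy at $M_G$ is
the subject of Sec.\ III, and its evolution to low energies that of Sec.\ IV.
Consequences for searches appear in Sec.\ V, and Sec.\ VI concludes. Appendix A
gives the Clebsch-Gordan coefficients, while Appendices B and C contain the
proofs for Secs.\ III and IV.

\sect{II. MULTIPLET MEMBERS AND INVARIANT COUPLINGS}

\leftline{\bf A. Light fields}\medskip

We quote U(1)$_N$ charges in units of $1/\sqrt{40}$. Those of the fermions are
\beq\label{eq:charges}
q,u^c,e^c:\,-1;\quad d^c,\ell:\,-2;\quad N^c:\,0;\quad
D,L_2:\,2;\quad D^c,L_1:\,3;\quad n:\,-5~.
\eeq
The scalars that JR keep below $M_G$ are listed in Table \ref{tab:scal}. We
take their \ztwo~symmetry, under which SO(10) spinors are odd, to be exact. It
forbids the gauge-invariant masses $Dd^c$ and $\ell L_2$, so ordinary and
exotic fermions do not mix. As in Ref.\ \cite{JR}, $\tilde N^c$ is a complex
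field whose conjugate does not couple to left-handed pairs. Apart from this,
each light scalar may be any mixture of the \esix~components with its quantum
numbers.

\begin{table}
\caption{Light scalars and the left-handed fermion pairs to which they couple.
Square brackets name the Yukawa matrices used in the text. The first fermion
carries the row index.\label{tab:scal}}
\begin{center}
\begin{tabular}{c c r c l}\hline\hline
Scalar & SM representation & $Q_N$ & \ztwo & Fermion pairs\\ \hline
$H_u$ & $(1,2,1/2)$ & 2 & $+$ & $qu^c~[y_u]$, $L_1n$, $\ell N^c$\\
$H_d$ & $(1,2,-1/2)$ & 3 & $+$ & $qd^c~[y_d]$, $\ell e^c$, $L_2n$\\
$\tn$ & $(1,1,0)$ & $-5$ & $+$ & $DD^c~[y_D]$, $L_1L_2~[y_L]$\\
$\tilde\ell$ & $(1,2,-1/2)$ & $-2$ & $-$ & $qD^c~[y_\ell]$, $L_1e^c$, $L_2N^c$\\
$\tilde N^c$ & $(1,1,0)$ & 0 & $-$ & $Dd^c~[y_N]$, $\ell L_2$\\ \hline
$\tilde X_{10}$ & $(\bar3,2,-1/6)$ & 6 & $-$ & $qn~[y_X]$\\
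$\tilde X_{15}$ & $(3,2,1/6)$ & $-6$ & $+$ & $D^cL_1$\\
octet & $(8,1,0)$ & $-5$ & $+$ & $DD^c$\\
triplet & $(1,3,0)$ & $-5$ & $+$ & $L_1L_2$\\
$S$ & $(1,1,0)$ & 10 & $+$ & $nn$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

We use renormalizable couplings, tree-level matching at $M_G$, and one-loop
running without kinetic mixing. The new fields enter the Yukawa evolution at a
common scale $\mu_0=10$ TeV. All exotic masses are running masses at $\mu_0$.

For a matrix $y$, let $\|y\|^2={\rm tr}\,y^\dagger y$, and let $\sigma_1(y)$ be
its smallest singular value. We write $\langle\tn\rangle=v_n/\sqrt2$, so that
$v_n$ plays the role of $\langle\tn\rangle$ in the $Z_N$ mass and diphoton rate
of JR. The lightest exotic quark and lepton have masses
\beq\label{eq:mass}
m_{F_1}=\sigma_1\big(y_F(\mu_0)\big)\,v_n/\sqrt2~,\qquad F=D,L~.
\eeq
The gauge evolution of JR gives $g_N(\mu_0)=0.384$. Other VEVs only raise the
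$Z_N$ mass, so
\beq\label{eq:mz}
M(Z_N)\ge\frac{5}{\sqrt{40}}\,g_Nv_n\ge0.303\,v_n~.
\eeq

\subsect{B. Two Yukawa matrices}

The 78 has no Yukawa coupling. The 27 and the $351'$ each couple through one
complex symmetric matrix, which we call $Y$ and $Y'$. Since the fermions do not
mix, every Yukawa matrix in Table \ref{tab:scal} is a linear combination of $Y$
and $Y'$ at $M_G$. Quark mixing requires $y_u$ and $y_d$ to be linearly
independent. Hence, at $M_G$,
\beq\label{eq:span}
y_D,~y_L,~y_\ell,~y_N,~y_X~\in~{\cal P}\equiv\{x_1y_u+x_2y_d:~x_1,x_2\in
\mathbb{C}\}~.
\eeq

JR place $\tn$, $H_u$ and $H_d$ in the 27-plet. Taken literally this gives
$y_u=y_d$, so at least one doublet needs a $351'$ admixture. We shall say that
the model has the {\em 27-plet assignment} if $\tn$ lies in the 27 and $H_u$
has weight $\cos^2\theta\ge1/2$ there. No condition is put on $H_d$. In that
case Appendix A gives, at $M_G$ and up to phases,
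\beq\label{eq:cg}
y_D=y_L=\frac{Y}{\sqrt5}~,\quad y_X=Y'~,\quad
y_u=\cos\theta\,y_D+\xi Y'~,\quad|\xi|\le\sqrt{\frac{2}{15}}\,\sin\theta~.
\eeq

\sect{III. MASS HIERARCHY AT THE UNIFICATION SCALE}

Define $r_d=m_d/m_b$, $r_s=m_s/m_b$, $r_u=m_u/m_t$, $r_c=m_c/m_t$, and
$V_\perp^2=|V_{td}|^2+|V_{ts}|^2$. From these form
\begin{align}
z_0&=V_\perp(|V_{tb}|-r_s)~,&
\rho^2&=\frac{r_s^2|V_{td}|^2+r_d^2|V_{ts}|^2+r_d^2r_s^2}{z_0^2}~,\notag\\
\omega&=\frac{\rho^2+r_dr_s}{r_d+r_s}~,&
\beta&=r_u+r_c\,\frac{|V_{ub}|+r_s|V_{us}V_{ts}|+r_d|V_{td}|}{z_0}~.
\label{eq:defs}
\end{align}
Evaluate them at $M_G$, and suppose that $z_0>0$ and $\omega<\rho$. We prove in
Appendix B that {\em every} $N\in{\cal P}$ obeys
\beq\label{eq:eps}
\sigma_1(N)\le\epsilon\,\|N\|~,\qquad
\epsilon=\frac{\rho^2/z_0}{\sqrt{\rho^2-\omega^2}+\sqrt{2\rho^2-\omega^2}}
+\beta\sqrt{1+\frac{1}{2z_0^2}}~.
\eeq
No small parameter has been expanded in, and the result holds for all values of
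the unmeasured phases in $y_u$ and $y_d$.

The central values at the weak scale are \cite{HZ,PDG}
\begin{gather}
r_d=9.4\times10^{-4},\quad r_s=0.0187,\quad r_u=7.3\times10^{-6},\quad
r_c=0.0037,\notag\\
|V_{us}|=0.225,\quad|V_{ub}|=0.00373,\quad|V_{td}|=0.00858,\quad
|V_{ts}|=0.0411~.\label{eq:data}
\end{gather}
They give $z_0=0.04116$, $\rho=4.03\times10^{-3}$, $\omega=1.72\times10^{-3}$,
$\beta=3.59\times10^{-4}$, and
\beq\label{eq:epsnum}
\epsilon=0.0435+0.0062=0.0497~.
\eeq
The change of this number between the weak scale and $M_G$ is treated in
Sec.\ IV. The inputs are uncertain by enough to move our numerical bounds by
about 10\%, mainly through $r_s$.

A leading-order estimate, not used below, indicates how much room is left. In
the notation of Eq.\ (\ref{eq:A}), neglect $r_c$, choose the phases so that
$a\simeq0$, and tune the 33 entry until the lower $2\times2$ block has rank
one. Then $\sigma_1/\|N\|\simeq r_s^2|V_{td}|/(r_s^2+V_\perp^2)^{3/2}=0.031$.
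Quark data alone thus cannot improve Eq.\ (\ref{eq:epsnum}) by much more than a
factor of 1.6.

\sect{IV. RENORMALIZATION GROUP EVOLUTION}

\leftline{\bf A. General form}\medskip

By Eq.\ (\ref{eq:charges}), a \ztwo-even fermion pair has its charge in
$\{-10,-4,-3,-2,-1,0,4,5,6\}$, and an odd pair in $\{-7,-6,-5,0,1,2,3\}$. The
conjugate of a scalar can couple only to a pair with that scalar's own charge
and parity. Table \ref{tab:scal} shows that no such pair exists, except for
$\tilde N^c$, which was dealt with in Sec.\ II. The real and imaginary parts of
each scalar therefore cancel in the one-loop scalar vertex correction.

With $\tau=\ln(M_G/\mu)$, the general one-loop equation \cite{MV} reduces, for
each Yukawa matrix, to
\beq\label{eq:rge}
16\pi^2\frac{dy}{d\tau}=(G-\gamma)\,y-\Gamma y-y\Gamma'~.
\eeq
Here $G=3\sum_ig_i^2(C_i+C_i')$ contains the Casimir invariants of the two
fermions. The number $\gamma\ge0$ comes from the scalar self-energy, and the
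positive semidefinite matrices $\Gamma,\Gamma'$ come from the two fermion
self-energies. The solution is
\beq\label{eq:sol}
y(\tau)=\sqrt{E/K}\;Z\,y(0)\,Z'~,\quad
E=\exp\!\int_0^\tau\!\frac{G\,d\tau'}{8\pi^2}~,\quad
K=\exp\!\int_0^\tau\!\frac{\gamma\,d\tau'}{8\pi^2}\ge1~,
\eeq
where $16\pi^2dZ/d\tau=-\Gamma Z$, $16\pi^2dZ'/d\tau=-Z'\Gamma'$, and
$Z(0)=Z'(0)=1$. We also define $U=\int_0^\tau E\,d\tau'/8\pi^2$. At $\mu_0$,
Appendix C.1 gives
\beq
E_D=6.90~,\quad U_D=0.96~,\qquad E_L=2.35~,\quad U_L=0.56~.
\eeq

The matrices $Z$ and $Z'$ are contractions, so they cannot increase any
singular value. Equations (\ref{eq:mass}) and (\ref{eq:mz}) then imply
\beq\label{eq:master}
\frac{m_{F_1}}{M(Z_N)}\le\frac{C_F}{\sqrt{K}}\;\sigma_1\big(y_F(M_G)\big)~,
\qquad C_D=6.14~,\quad C_L=3.58~,
\eeq
where $C_F=\sqrt{E_F/2}/0.303$ and $K$ refers to $\tn$.

\subsect{B. Singlet and third-family couplings}

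JR keep only $y_D$ and $y_L$ in the evolution of the exotic couplings. We first
do the same, and let the top and bottom couplings renormalize the ordinary
quarks. Then $\Gamma=y_Fy_F^\dagger/2$, $\Gamma'=y_F^\dagger y_F/2$, and
\beq
\gamma=k_D\|y_D\|^2+k_L\|y_L\|^2~,\qquad k_D=3~,\quad k_L=2~.
\eeq
All three families appear in $\gamma$, whereas the equations of JR contain one.

To leading order in the quark hierarchies, the quark parameters follow the
usual scaling law \cite{scal}. Let $\chi_{t,b}=\exp(-\int y_{t,b}^2\,d\tau
/32\pi^2)\le1$. In going from $\mu_0$ to $M_G$, the ratios $r_{d,s}$ are
multiplied by $\chi_t\chi_b^3$, the ratios $r_{u,c}$ by $\chi_t^3\chi_b$, and
the small third-family CKM elements by $\chi_t\chi_b$. The two terms of
$\epsilon$ are then multiplied by $\chi_b^2$ and $\chi_t^2$. SM running below
$\mu_0$ leaves the first term fixed and lowers the second. We may thus use
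Eq.\ (\ref{eq:epsnum}) at $M_G$.

Let $h=\|y_F(M_G)\|$. A large $h$ makes $K$ large, and the lower bound on $K$
in Appendix C.2 gives
\beq\label{eq:boundB}
\frac{m_{F_1}}{M(Z_N)}\le C_F\,\epsilon\,h
\left[1+(k_F+1)h^2U_F\right]^{-k_F/(2k_F+2)}~.
\eeq
The right-hand side increases with $h$, though for quarks only as $h^{1/4}$ at
large $h$. For $h\le3$ and any scalar mixing,
\beq\label{eq:resB}
m_{D_1}\le0.24\,M(Z_N)~,\qquad m_{L_1}\le0.21\,M(Z_N)~.
\eeq
Under the same conditions the heaviest exotic quark is at least nine times as
heavy as the lightest (Appendix C.2).

\subsect{C. All Yukawa couplings}

The approximation just used permits a direct comparison with JR. However,
\esix~does not in general allow the other couplings of Table \ref{tab:scal} to
be switched off. Three of them, $y_\ell$, $y_N$ and $y_X$, act on the ordinary
quarks and can spoil the scaling law. We now keep every coupling, and assume
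only that
\beq\label{eq:pert}
\|y_u\|,~\|y_d\|,~\|y_\ell\|,~\|y_N\|,~\|y_X\|\le1\quad\hbox{at }M_G~.
\eeq

At low energies, the quark doublet orthogonal to both $t_L$ and $b_L$ has very
small couplings to $H_u$ and $H_d$. By Eq.\ (\ref{eq:span}) its couplings to
the other scalars are small too, so it is hardly renormalized. Appendix C.3
turns this observation into a proof that there is a unit row vector $w$ such
that, at $M_G$,
\beq\label{eq:null}
|wN|\le0.154\,\|N\|\quad\hbox{for all }N\in{\cal P}~,\qquad
|wy_u|\le4.2\times10^{-4}~.
\eeq
The only quark data used are the low-energy values (\ref{eq:data}).

Since $\sigma_1(N)\le|wN|$ and $K\ge1$, Eq.\ (\ref{eq:master}) gives for any
scalar mixing
\beq\label{eq:resC}
m_{D_1}\le0.95\,h\,M(Z_N)~,\qquad m_{L_1}\le0.55\,h\,M(Z_N)~.
\eeq
For the 27-plet assignment, apply $w$ to $y_D=(y_u-\xi Y')/\cos\theta$ and use
$\|Y'\|=\|y_X\|\le1$. The result is
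\beq\label{eq:theta}
\frac{m_{F_1}}{M(Z_N)}\le C_F\,
\frac{4.2\times10^{-4}+0.0563\sin\theta}{\cos\theta}~.
\eeq
This increases with $\theta$. For all $\cos^2\theta\ge1/2$ we therefore have
\beq\label{eq:main}
m_{D_1}\le0.35\,M(Z_N)~,\qquad m_{L_1}\le0.20\,M(Z_N)~.
\eeq

\sect{V. CONSEQUENCES FOR SEARCHES}

The bounds are collected in Table \ref{tab:res}. Its second row is the ordinary
fixed-point bound for three families and a canonically normalized complex $\tn$
(Appendix C.2). That row accounts for a factor of about 2 in the improvement
over JR. The rest comes from Eq.\ (\ref{eq:span}), together with the stated
limits on the couplings at $M_G$. Overall, Eqs.\ (\ref{eq:resB}) and
(\ref{eq:main}) lower the JR limit on the lightest exotic quark by factors of
18 and 12.

\begin{table}
\caption{Upper bounds on the lightest exotic masses in units of $M(Z_N)$,
rounded to two figures. Multiplying by 0.303 gives the bounds in units of
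$v_n$. The last four rows assume Eq.\ (\ref{eq:pert}), and in the last three
$\tn$ lies in the 27-plet.\label{tab:res}}
\begin{center}
\begin{tabular}{l l l l}\hline\hline
Running & Conditions & $m_{D_1}$ & $m_{L_1}$\\ \hline
Ref.\ \cite{JR} & no Landau pole & 4.3 & 4.3\\
Sec.\ IV.B & no Landau pole, Eq.\ (\ref{eq:span}) not used & 2.0 & 1.8\\ \hline
Sec.\ IV.B & any mixing, $h\le3$ & 0.24 & 0.21\\
Sec.\ IV.B & any mixing, $h\le1$ & 0.17 & 0.13\\ \hline
All couplings & any mixing, $h\le1$ & 0.95 & 0.55\\
All couplings & $\cos^2\theta\ge0.5$ & 0.35 & 0.20\\
All couplings & $\cos^2\theta\ge0.9$ & 0.12 & 0.069\\
All couplings & $\theta=0$ & 0.0026 & 0.0015\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

We take Eq.\ (\ref{eq:main}) for illustration. A $Z_N$ found at 6 TeV would
have to be accompanied by an exotic quark below 2.1 TeV and an exotic lepton
below about 1.2 TeV. The JR bound would allow 26 TeV. Conversely, a lower limit
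$M$ on the exotic quark masses implies $v_n\ge9.4\,M$, where JR obtain
$v_n\gtrsim M$.

The diphoton signal of $\tn$ falls as $1/v_n^2$. For $m_{\tn}=1$ TeV, JR
project a sensitivity up to $v_n\simeq2.5$ TeV with 3000 fb$^{-1}$ at the LHC.
Over that whole range we find $m_{D_1}\le0.27$ TeV, or roughly 0.35 TeV after
QCD conversion to the pole mass. A large $\langle S\rangle$, which JR use to
make the $Z_N$ heavy, does not change this, because our bounds constrain
$m_{D_1}/v_n$.

Such a quark is lighter than the 400 GeV that JR themselves require. It is also
far below the ATLAS limits on a single bottom squark, which has a smaller cross
section. Those limits are 1270 GeV for a massless neutral daughter and 660 GeV
for a mass splitting of 10 GeV \cite{ATLAS}. We have not recast these searches,
and their reach depends on how $D_1$ decays. If it decays as JR assume, the
diphoton range above appears to be closed already.

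A third Yukawa matrix removes our bounds. For example, $\tn$ may be placed in a
second 27-plet that has no share in the light doublets. Then $y_D$ is
independent of $y_u$ and $y_d$, and a nearly degenerate exotic spectrum is
again allowed.

\sect{VI. CONCLUSIONS}

With one 27-plet and one $351'$-plet of scalars and an exact \ztwo, the exotic
fermion mass matrices of \esix~are combinations of the two quark mass matrices.
We have shown that the smallest singular value of any such combination is
bounded by the closed expression (\ref{eq:eps}), about one twentieth of its
norm. In the JR model this lowers the upper limit on the lightest exotic quark
from $4.3\,M(Z_N)$ to $0.24\,M(Z_N)$ in their approximation for the running.
With all Yukawa couplings included and obeying Eq.\ (\ref{eq:pert}), the limit
for the 27-plet assignment is $0.35\,M(Z_N)$.

The weakest result is Eq.\ (\ref{eq:resC}), for arbitrary mixing with all
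couplings. Its proof does not use the symmetry of the Yukawa matrices, and we
have not carried the sharper constant (\ref{eq:epsnum}) through the general
evolution. We have also left out two-loop running, threshold corrections and
nonrenormalizable operators. The last two would weaken the bounds if they
supplied a significant part of the light quark masses.

\newpage
\sect{APPENDIX A: Clebsch-Gordan coefficients}

The symmetric product of two 27-plets has two irreducible parts, of dimensions
27 and 351 \cite{Sl}. The components of the two scalar multiplets thus
correspond to an orthonormal basis of symmetric fermion pairs. We normalize $Y$
and $Y'$ so that a scalar couples to a pair of distinct fermions with $Y$ or
$Y'$ times its overlap with that pair.

The cubic invariant of \esix~is a sum of 45 monomials with coefficients
$\pm1$, and each component occurs in five of them. Every nonzero overlap for
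the 27 therefore has modulus $1/\sqrt5$. This gives $y_D=y_L=Y/\sqrt5$, and a
term $\cos\theta\,Y/\sqrt5$ in $y_u$.

The normalized color-singlet state $uu^c$ is made of three pairs. It has weight
$3/5$ in the 27, and hence $2/5$ in the $351'$. A unit vector in the $351'$
thus has overlap at most $\sqrt{2/5}$ with this state, or $\sqrt{2/15}$ for
each color. This is the bound on $\xi$. Finally, each component of
$\tilde X_{10}$ couples to a single pair $qn$. That overlap has modulus 1, so
$y_X=Y'$.

\sect{APPENDIX B: Details of the hierarchy bound}

Let $A$ and $B$ be $y_d$ and $y_u$ at $M_G$, each divided by its largest
singular value. By Takagi's factorization of complex symmetric matrices
\cite{HJ}, there is a family basis in which
\beq
B={\rm diag}(r_u,r_c,1)~,\qquad A=V\,{\rm diag}(r_d,r_s,1)\,V^T~,
\eeq
where $V$ is unitary and has the moduli of the CKM matrix. Denote its columns
by $v_j$, and put $(s_1,s_2,s_3)=(r_d,r_s,1)$.

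Make a unitary change of basis in the first two families, taking the first new
basis vector $e$ proportional to $(A_{23},-A_{13},0)^T$. This preserves
singular values, keeps $B$ block diagonal, and gives
\beq\label{eq:A}
A=\begin{pmatrix}a&b&0\\ b&m&z\\ 0&z&A_{33}\end{pmatrix}~,\qquad z\ge0~.
\eeq
We need four estimates.

\begin{enumerate}
\item[(i)] $z\ge z_0$. In the old basis the third column of $A$ is
$\sum_js_jV_{3j}v_j$, and $z$ is the length of its first two components. For
the term $j=3$ that length is $|V_{tb}|V_\perp$. The other two terms together
have length at most $r_sV_\perp$.

\item[(ii)] $|a|^2+|b|^2\le\rho^2$. The third column of the adjugate
$(\det A)A^{-1}$ is $(bz,-az,am-b^2)^T$. Its squared length, computed in the
old basis, is $r_s^2|V_{td}|^2+r_d^2|V_{ts}|^2+r_d^2r_s^2|V_{tb}|^2$. Now use
(i).

\item[(iii)] $|a|\le\omega$. Let $p_j=|v_j^Te|^2$. Then $\sum p_j=1$,
$\sum s_j^2p_j=|Ae|^2\le\rho^2$, and $|a|=|e^TAe|\le\sum s_jp_j$. Each $s_j$
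obeys $(s_j-r_d)(s_j-r_s)\ge0$, so $s_j\le(s_j^2+r_dr_s)/(r_d+r_s)$. Average
this with weights $p_j$.

\item[(iv)] $|Be|\le\beta$. In the old basis $|Be|\le r_u+r_c|A_{13}|/z$, and
$A_{13}=\sum_js_jV_{1j}V_{3j}$. Apply the triangle inequality and (i).
\end{enumerate}

Consider $N=A-xB$, and put $\delta=A_{33}-x$ and $t=|\delta|^2/z^2$. The third
row of $N$ is $(0,z,\delta)$, and $N$ is symmetric. Therefore
\beq\label{eq:norm}
\|N\|^2\ge z^2(2+t)~,\qquad|x|\le1+|\delta|~.
\eeq
The first row differs from $(a,b,0)$ by a vector of length at most $|x|\beta$.
For any complex $\lambda$ we have $\sigma_1(N)\le|(1,0,-\lambda)N|$. Choosing
$\lambda=bz/(z^2+|\delta|^2)$ gives
\beq\label{eq:sig}
\sigma_1(N)\le\left(|a|^2+\frac{|b|^2t}{1+t}\right)^{1/2}+|x|\beta
\le\rho\left(\frac{\kappa+t}{1+t}\right)^{1/2}+(1+|\delta|)\beta~,
\eeq
where $\kappa=\omega^2/\rho^2<1$.

Put $T=\kappa+t$. The inequality of arithmetic and geometric means gives
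\beq
\frac{(1+t)(2+t)}{\kappa+t}=T+\frac{(1-\kappa)(2-\kappa)}{T}+3-2\kappa
\ge\left(\sqrt{1-\kappa}+\sqrt{2-\kappa}\right)^2~.
\eeq
The Cauchy-Schwarz inequality gives
$(1+|\delta|)^2\le(2z^2+|\delta|^2)\,[1+1/(2z^2)]$. Divide
Eq.\ (\ref{eq:sig}) by $\|N\|$, and use these two inequalities with
Eq.\ (\ref{eq:norm}) and $z\ge z_0$. This proves Eq.\ (\ref{eq:eps}) for
$N=A-xB$. Multiples of these matrices are dense in ${\cal P}$, so it holds for
all $N\in{\cal P}$.

\sect{APPENDIX C: Details of renormalization group evolution}

\leftline{\bf C.1. Gauge factors and integrated Yukawa couplings}\medskip

We start from $\alpha_{1,2,3}^{-1}(M_Z)=(59.0,\,29.6,\,8.47)$ and use the
coefficients and thresholds of JR. Above $\mu_0$ their coefficients are
$b_{1,2,3,N}=(191/30,\,5/6,\,-10/3,\,793/60)$. With
$\Delta=\ln(M_G/\mu_0)=27.41$,
\begin{align}
\alpha^{-1}_{1,2,3,N}(\mu_0)&=(55.13,~31.11,~12.97,~85.15)~,\notag\\
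\alpha^{-1}_{1,2,3,N}(M_G)&=(27.36,~27.48,~27.51,~27.5)~.
\end{align}
If $G=\sum c_ig_i^2$, then $E=\prod_i[\alpha_i(M_G)/\alpha_i(\mu)]^{c_i/b_i}$.
We need
\begin{gather}
G_D=8g_3^2+\tfrac25g_1^2+\tfrac{39}{40}g_N^2~,\qquad
G_L=\tfrac92g_2^2+\tfrac9{10}g_1^2+\tfrac{39}{40}g_N^2~,\notag\\
G_q=8g_3^2+\tfrac94g_2^2+g_1^2~.
\end{gather}
The values of $E$ and $U$ are in Table \ref{tab:E}.

For $y_u$, $y_d$, $y_\ell$ and $y_X$ one has $c_2=9/4$, and $(c_3,c_1,c_N)$
equals $(8,\frac{17}{20},\frac3{20})$, $(8,\frac14,\frac38)$,
$(8,\frac14,\frac34)$ and $(4,\frac1{20},\frac{39}{20})$ respectively. Since
$g_N\le g_1\le2g_3$, all four have $G\le G_q$, and so $U\le1.2$. For $y_N$ the
coefficients are $(8,\frac25,\frac35)$ with $c_2=0$, so $U\le U_D$.

\begin{table}
\caption{The gauge factor $E$ at five values of $\tau/\Delta$, and $U$ at
$\mu_0$ from Simpson's rule.\label{tab:E}}
\begin{center}
\begin{tabular}{c c c c c c c}\hline\hline
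 & 0 & 1/4 & 1/2 & 3/4 & 1 & $U$\\ \hline
$G_D$ & 1 & 1.470 & 2.260 & 3.732 & 6.903 & 0.96\\
$G_L$ & 1 & 1.269 & 1.578 & 1.934 & 2.345 & 0.56\\
$G_q$ & 1 & 1.59 & 2.65 & 4.74 & 9.48 & 1.19\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

Each Yukawa matrix contributes terms $n_1yy^\dagger$, $n_2y^\dagger y$ and
$n_3\|y\|^2$ to its own $\Gamma$, $\Gamma'$ and $\gamma$. Counting the states
in the loops gives
\beq
(n_1,n_2,n_3)=
\begin{cases}
(\frac12,1,3)&\hbox{for }y_u,~y_d,~y_\ell~,\\
(\frac12,3,1)&\hbox{for }y_X~,\\
(\frac12,\frac12,3)&\hbox{for }y_N,~y_D~.
\end{cases}
\eeq
Let $f$ be the largest eigenvalue of $y^\dagger y$, let
$I=\int_0^\tau f\,d\tau'/8\pi^2$, and let $\bar n=n_1+n_2+n_3$. Take the matrix
element of Eq.\ (\ref{eq:rge}) between the leading singular vectors of $y$. All
other self-energy terms are nonnegative, so
$8\pi^2\,d\ln f/d\tau\le G-\bar nf$ almost everywhere. One integration gives
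$fe^{\bar nI}\le f(0)E$, and a second gives
\beq\label{eq:I}
e^{\bar nI}\le1+\bar nf(0)\,U~.
\eeq
The singular values of $Z^{-1}$ lie between 1 and the exponential of
$\int d\tau/16\pi^2$ times the largest eigenvalue of $\Gamma$. The same holds
for $Z'$ and $\Gamma'$. Equation (\ref{eq:I}) thus bounds them.

\subsect{C.2. Singlet couplings}

Let $P=\|y_F\|^2$ and $k=k_F$. In the approximation of Sec.\ IV.B,
\beq\label{eq:P}
8\pi^2\frac{d\ln P}{d\tau}=G-\gamma-\frac{{\rm tr}(y_F^\dagger y_F)^2}{P}~.
\eeq
The last ratio is at most $P$, and $P\le\gamma/k$. Hence
$P\ge h^2EK^{-1-1/k}$. It follows that
$8\pi^2dK/d\tau=\gamma K\ge kh^2EK^{-1/k}$, which integrates to
\beq
K^{1+1/k}\ge1+(k+1)h^2U~.
\eeq
Together with Eqs.\ (\ref{eq:eps}) and (\ref{eq:master}), this is
Eq.\ (\ref{eq:boundB}).

For $y_D$, Eq.\ (\ref{eq:I}) shows that $Z$ and $Z'$ together reduce the norm
by a factor of at most $(1+4h^2U_D)^{1/8}$, which is 1.563 for $h=3$. Thus
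$m_{D_1}\le0.078\,(\sum_im_{D_i}^2)^{1/2}$, and so $m_{D_3}\ge9\,m_{D_1}$.

For the second row of Table \ref{tab:res}, use instead $\gamma\ge kP$ and
${\rm tr}(y_F^\dagger y_F)^2\ge P^2/3$ in Eq.\ (\ref{eq:P}). This gives
$P\le E/[(k+\frac13)U]$ for any $h$. With $\sigma_1^2\le P/3$ one finds
$m_{F_1}^2\le v_n^2E/[(6k+2)U]$.

\subsect{C.3. All couplings}

We prove Eq.\ (\ref{eq:null}). According to Table \ref{tab:scal}, the complete
self-energy matrices of $q$, $u^c$ and $d^c$ are
\begin{gather}
\Gamma_q=\tfrac12\big(y_uy_u^\dagger+y_dy_d^\dagger+y_\ell y_\ell^\dagger
+y_Xy_X^\dagger\big)~,\notag\\
\Gamma'_u=y_u^\dagger y_u~,\qquad
\Gamma'_d=y_d^\dagger y_d+\tfrac12y_N^\dagger y_N~.\label{eq:Gam}
\end{gather}
Let $R_{u,d}=[Z'_{u,d}(\Delta)]^{-1}$. By Eqs.\ (\ref{eq:pert}) and
(\ref{eq:I}), their singular values lie between 1 and $\zeta_{u,d}$, where
\beq
\zeta_u=1.23\ge6.4^{1/9}~,\qquad\zeta_d=1.36\ge6.4^{1/9}\,4.84^{1/16}~.
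\eeq

Let $A_0$ and $B_0$ be $y_d$ and $y_u$ at $\mu_0$, each divided by its largest
singular value. Up to normalization and limits, Eq.\ (\ref{eq:sol}) shows that
every member of ${\cal P}$ has the form
\beq
N=Z_q^{-1}(\Delta)\,N_0~,\qquad N_0=A_0R_d-xB_0R_u~.
\eeq
Since $Z_q$ is a contraction, $\|N\|\ge\nu\equiv\|N_0\|$.

We first bound $\nu$ from below, in the basis where $B_0$ is diagonal. The
third row of $N_0$ gives $|x|\le\zeta_d+\nu$. The first two rows of $A_0$ have
norm at least $[V_\perp^2+r_s^2(1-|V_{ts}|^2)]^{1/2}\ge0.0459$. Those of $B_0$
have norm $r=(r_u^2+r_c^2)^{1/2}$. Thus
$\nu\ge0.0459-\zeta_ur(\zeta_d+\nu)$, which gives
\beq
\nu\ge\nu_0=\frac{0.0459-\zeta_u\zeta_dr}{1+\zeta_ur}=0.03953~.
\eeq

Next let $p$ be the unit row vector that annihilates the leading left singular
vectors of both $A_0$ and $B_0$. In the down and up bases its components have
moduli $(|V_{ts}|,|V_{td}|,0)/V_\perp$ and $(|V_{cb}|,|V_{ub}|,0)/V_\perp$.
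Therefore $|pA_0|=3.93\times10^{-3}$ and $|pB_0|=3.29\times10^{-4}$, and
\beq\label{eq:eta0}
\frac{|pN_0|}{\nu}\le\frac{\zeta_d\big(|pA_0|+\zeta_u|pB_0|\big)}{\nu_0}
+\zeta_u|pB_0|\le\eta_0\equiv0.1496~.
\eeq
We have inserted weak-scale data here. SM running up to $\mu_0$ raises
$r_{d,s}$ and the small CKM elements by a common few percent and lowers
$r_{u,c}$, which only strengthens Eq.\ (\ref{eq:eta0}).

Define a unit row vector $w$ and a number $\Lambda\ge1$ by
$wZ_q^{-1}(\Delta)=\Lambda p$. Let $\eta\le1$ be the maximum of $|wN|/\|N\|$
over ${\cal P}$. Since $wN=\Lambda pN_0$, we have
\beq\label{eq:eta}
\eta\le\Lambda\eta_0~.
\eeq

It remains to bound $\Lambda$. Put $w(\tau)=wZ_q^{-1}(\tau)$, so that
$16\pi^2\,dw(\tau)/d\tau=w(\tau)\Gamma_q$. Equation (\ref{eq:Gam}) gives
\beq
16\pi^2\frac{d|w(\tau)|^2}{d\tau}=\sum_{j=u,d,\ell,X}|w(\tau)\,y_j(\tau)|^2~.
\eeq
By Eq.\ (\ref{eq:sol}), $w(\tau)y_j(\tau)=\sqrt{E_j/K_j}\;w\,y_j(0)\,Z_j'$.
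Each $y_j(0)$ belongs to ${\cal P}$ and has norm at most 1, so each term in the
sum is at most $E_j\eta^2$. Integrating to $\tau=\Delta$,
\beq
\Lambda^2\le1+\tfrac12\eta^2\sum_jU_j\le1+2.4\,\eta^2~.
\eeq
Combining this with Eq.\ (\ref{eq:eta}) yields
\beq
\eta\le\frac{\eta_0}{\sqrt{1-2.4\,\eta_0^2}}\le0.154~,\qquad\Lambda\le1.03~.
\eeq
Finally, $y_u(0)$ is proportional to $Z_q^{-1}(\Delta)B_0R_u$, a matrix of norm
at least 1. Hence $|wy_u|\le\Lambda\zeta_u|pB_0|\,\|y_u\|\le4.2\times10^{-4}$
at $M_G$. This completes the proof of Eq.\ (\ref{eq:null}).

\begin{thebibliography}{99}

\bibitem{GRS} F. G\"ursey, P. Ramond and P. Sikivie, Phys.\ Lett.\ B {\bf 60},
177 (1976).

\bibitem{JR} A. Joglekar and J. L. Rosner, ``Searching for signatures of
\esix,'' arXiv:1607.06900.

\bibitem{PRH} B. Pendleton and G. G. Ross, Phys.\ Lett.\ B {\bf 98}, 291
(1981); C. T. Hill, Phys.\ Rev.\ D {\bf 24}, 691 (1981).

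\bibitem{BBP} V. Barger, M. S. Berger and R. J. N. Phillips, ``Quark singlets:
implications and constraints,'' arXiv:hep-ph/9503204.

\bibitem{ST} B. Stech and Z. Tavartkiladze, ``Fermion masses and coupling
unification in \esix. Life in the desert,'' arXiv:hep-ph/0311161.

\bibitem{BBS} K. S. Babu, B. Bajc and V. Susi\v{c}, ``A realistic theory of
\esix~unification through novel intermediate symmetries,'' arXiv:2403.20278.

\bibitem{KMN} S. F. King, S. Moretti and R. Nevzorov, ``Theory and
phenomenology of an exceptional supersymmetric standard model,''
arXiv:hep-ph/0510419.

\bibitem{HLS} A. Hebbar, G. K. Leontaris and Q. Shafi, ``Masses of third family
vector-like quarks and leptons in Yukawa-unified \esix,'' arXiv:1604.08328.

\bibitem{KLS} A. Karozas, G. K. Leontaris and Q. Shafi, ``Vectorlike particles,
$Z'$ and Yukawa unification in F-theory inspired \esix,'' arXiv:1710.00929.

\bibitem{Sch} J. Schwichtenberg, ``Dark matter in \esix~grand unification,''
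arXiv:1704.04219.

\bibitem{HZ} G.-y. Huang and S. Zhou, ``Precise values of running quark and
lepton masses in the standard model,'' arXiv:2009.04851, Table 2.

\bibitem{PDG} S. Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D
{\bf 110}, 030001 (2024).

\bibitem{MV} M. E. Machacek and M. T. Vaughn, Nucl.\ Phys.\ B {\bf 236}, 221
(1984); M. Luo, H. Wang and Y. Xiao, Phys.\ Rev.\ D {\bf 67}, 065019 (2003).

\bibitem{scal} M. Olechowski and S. Pokorski, Phys.\ Lett.\ B {\bf 257}, 388
(1991); V. Barger, M. S. Berger and P. Ohmann, Phys.\ Rev.\ D {\bf 47}, 2038
(1993).

\bibitem{ATLAS} ATLAS Collaboration, ``Search for new phenomena in final states
with $b$-jets and missing transverse momentum in $\sqrt s=13$ TeV $pp$
collisions with the ATLAS detector,'' arXiv:2101.12527.

\bibitem{Sl} R. Slansky, Phys.\ Rept.\ {\bf 79}, 1 (1981).

\bibitem{HJ} R. A. Horn and C. R. Johnson, {\it Matrix Analysis}, 2nd ed.\
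(Cambridge University Press, 2013), Sec.\ 4.4.

\end{thebibliography}
\end{document}
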